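\documentclass[preprint,10pt]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\begin{frontmatter}

\title{Infinitely many bound states of elementary atoms with spin in Lobachevsky space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spinless hydrogen-like atom in a space of constant negative curvature has finitely many bound states, and none if the curvature radius is below the Bohr radius. We prove that an atom with spin $1/2$ has infinitely many, for every curvature radius, in both the Pauli and the Dirac theory. There is a level for every total angular momentum $j$. We enclose its binding energy between explicit bounds and show that it behaves as $Ry/(2j+1)^4$ for large $j$, whatever the curvature. The proof compares the radial problem with an equation solvable by the Nikiforov-Uvarov method. For special radii we also find elementary solutions of the Dirac-Coulomb equation.
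\end{abstract}

\end{frontmatter}

\section{Introduction}
How many levels does a hydrogen atom have? Balmer's formula allows infinitely many, but in 1913 only twelve lines of his series had been seen in vacuum tubes, against thirty-three in the spectra of celestial bodies. Bohr explained the difference by lack of room: a highly excited atom is so large that it survives only in a very rarefied gas \cite{Bohr}. Three decades later it emerged that geometry alone can cut the series short. After Schr\"{o}dinger had solved the Coulomb problem on the sphere $\mathbb{S}^3$ \cite{Schrodinger}, Infeld and Schild solved it in the Lobachevsky space $\mathbb{H}^3$ \cite{Infeld}. They found that the principal quantum number $\bar n$ must obey $\bar n^2<R/a_B$, where $R$ is the curvature radius and $a_B$ is the Bohr radius.

Recently Alizzi, Sagaydak and Silagadze \cite{Alizzi2025} derived both spectra, with normalized wave functions, by the Nikiforov-Uvarov method \cite{NU}. Their atom has no spin, and the problem with spin has proved much harder. The fine structure induced by curvature on $\mathbb{S}^3$ was studied in \cite{Bessis}. Ovsiyuk \cite{Ovsiyuk} reduced the Pauli equation to the Heun equation and proposed a spectrum, which in 2026 Alizzi and Silagadze \cite{Alizzi2026} recovered by the extended Nikiforov-Uvarov method in the form
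\begin{equation}
\epsilon_{\bar n}=Ry\left(-\frac{1}{\bar n^2}+\bar n^2\kappa a_B^2\right),\qquad \kappa=\pm\frac{1}{R^2}.
\label{old}
\end{equation}
Up to a constant this is the spinless spectrum, so in $\mathbb{H}^3$ it again gives finitely many levels. However, the authors of \cite{Alizzi2026} also found that the polynomial solutions assumed in the derivation do not exist, and left the spectrum undetermined. The Dirac equation leads to a second-order equation with six singular points. Frobenius solutions are known for it, and spectra have been proposed by imposing a formal condition on them \cite{OvsiyukRedkov,Koralkov}.

A hint that spin changes the answer comes from field theory. Gorbar \cite{Gorbar} showed that slow fermions in hyperbolic space behave as if they had one spatial dimension, so that arbitrarily weak attraction breaks chiral symmetry. In one dimension, arbitrarily weak attraction also produces a bound state \cite{Simon}. To our knowledge, the consequences for the atomic spectrum have not been worked out.

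In this note we show that such binding takes place for every value of the angular momentum. We label a level by the effective principal quantum number $N$ for which the reduced radial function decays as $e^{-r/Na_B}$. The binding energy is then $Ry/N^2$ in the Pauli theory and $mc^2(1-\sqrt{1-\alpha^2/N^2})$ in the Dirac theory, where $0<\alpha<1$ is the Coulomb coupling. Our main result holds in both theories: \emph{for every $R$ and every $j$ there is a bound level with $j=l+\frac12$, and the lowest such level satisfies}
\begin{equation}
(2j+1)^2-\frac{4R}{a_B}<N_j<(2j+1)^2+\frac12,
\label{main1}
\end{equation}
\begin{equation}
N_j=(2j+1)^2-\frac{3R}{a_B}+\frac12+O\left(\frac1j\right),\qquad j\to\infty.
\label{main2}
\end{equation}
For the left inequality in (\ref{main1}) in the Dirac theory we assume $R\ge\alpha^2a_B$, which for hydrogen is the classical electron radius. We also locate the radially excited levels at large $j$, give exact solutions for special radii, and show that (\ref{old}) is not the Pauli spectrum.

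\section{The Nikiforov-Uvarov method and a comparison equation}
The method applies to equations $u''+(\pi_1/\sigma)u'+(\sigma_1/\sigma^2)u=0$, where the polynomials $\pi_1$, $\sigma$, $\sigma_1$ have degrees not exceeding one, two and two \cite{NU,Alizzi2025}. One chooses a constant $k_0$ that makes
\begin{equation}
\pi=\frac{\sigma'-\pi_1}{2}\pm\sqrt{\left(\frac{\sigma'-\pi_1}{2}\right)^2-\sigma_1+k_0\sigma}
\end{equation}
a polynomial, and puts $\tau=\pi_1+2\pi$. The substitution $u=Y\exp\int(\pi/\sigma)\,dx$ gives $\sigma Y''+\tau Y'+(k_0+\pi')Y=0$. A polynomial solution of degree $n$ requires $k_0+\pi'=-n\tau'-\frac12n(n-1)\sigma''$.

We will need the equation
\begin{equation}
u''+\frac{1-2\nu x}{x}\,u'+\frac{\zeta x^2-p^2}{x^2}\,u=0,\qquad x>0,
\label{comp}
\end{equation}
which is a form of the Morse problem. Here $\nu$ and $p$ are positive and $\zeta$ is regarded as the eigenvalue. With $\sigma=x$ and $\lambda=\sqrt{\nu^2-\zeta}$ we take $k_0=-2p\lambda$, $\pi=p+(\nu-\lambda)x$ and $\tau=1+2p-2\lambda x$. The quantization condition reads $\nu-(2p+1)\lambda=2n\lambda$, and $Y$ is a Laguerre polynomial. Thus
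\begin{equation}
\lambda_n=\frac{\nu}{2n+2p+1},\quad \zeta_n(p)=\nu^2-\lambda_n^2,\quad
u_n=x^pe^{(\nu-\lambda_n)x}L_n^{2p}(2\lambda_nx).
\label{NUsol}
\end{equation}
Multiplication by $xe^{-2\nu x}$ puts (\ref{comp}) in self-adjoint form, so the $u_n$ are orthogonal with this weight. Hence every linear combination $u$ of $u_0,\ldots,u_n$ satisfies
\begin{equation}
\int_0^\infty e^{-2\nu x}\left(xu'^2+\frac{p^2}{x}u^2\right)dx\le\zeta_n(p)\,I[u],\quad I[u]=\int_0^\infty xe^{-2\nu x}u^2dx.
\label{span}
\end{equation}

\section{Coulomb problem for spin $1/2$ in Lobachevsky space}
From now on $\hbar=c=R=1$, and $b=m\alpha=R/a_B$. The Coulomb energy is $-\alpha\coth r$. We subtract its value at infinity and write it as $-\alpha w$, with $w=\coth r-1$. Let $\nu=j+\frac12$, and let $k=\mp\nu$ for $j=l\pm\frac12$. The radial Dirac equations are \cite{OvsiyukRedkov,Alizzi2026}
\begin{equation}
\begin{pmatrix} m-\alpha w & A^\dagger\\ A & -m-\alpha w\end{pmatrix}
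\begin{pmatrix} f\\ g\end{pmatrix}=E\begin{pmatrix} f\\ g\end{pmatrix},\qquad
A=\frac{d}{dr}+\frac{k}{\sinh r},
\label{dirac}
\end{equation}
with the norm $\int_0^\infty(f^2+g^2)\,dr$. Bound states have $|E|<m$ and decay as $e^{-pr}$, where $p=\sqrt{m^2-E^2}$. The non-relativistic limit is the Pauli equation of \cite{Ovsiyuk,Alizzi2026},
\begin{equation}
(A^\dagger A-2bw)f=-p^2f,\qquad f(0)=0.
\label{pauli}
\end{equation}
In both theories $N=b/p$, and each radial solution represents $2\nu$ states.

For (\ref{pauli}) we can use the ordinary min-max principle. For (\ref{dirac}) we use the principle of Dolbeault, Esteban and S\'er\'e \cite{DES}, in the following form \cite[Theorem 1]{SST}. Let $H$ be symmetric on a dense domain that is an orthogonal sum $F_+\oplus F_-$. Suppose that its compression to $F_-$ is essentially self-adjoint, with least upper bound $E_-$, and put
\begin{equation}
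E_n=\inf_{\substack{V\subset F_+\\ \dim V=n+1}}\;\sup_{0\ne\psi\in V\oplus F_-}\frac{\langle\psi,H\psi\rangle}{\langle\psi,\psi\rangle},\qquad n=0,1,\ldots
\label{minmax}
\end{equation}
If $E_0>E_-$, then $H$ has a distinguished self-adjoint extension whose eigenvalues in $(E_-,\sup_nE_n)$, counted with multiplicity, are the $E_n$ lying in this interval. This extension defines our Dirac Hamiltonian. It is the only self-adjoint extension when $\gamma=\sqrt{\nu^2-\alpha^2}\ge\frac12$, because the solution behaving as $r^{-\gamma}$ is then not square integrable.

We take for $F_\pm$ the upper and lower components in $C_c^\infty(0,\infty)$. The compression to $F_-$ is multiplication by $-m-\alpha w$, which is essentially self-adjoint, and $E_-=-m$. For $E>-m$ the maximum of $\langle\psi,(H-E)\psi\rangle$ over $g$ is
\begin{equation}
q_E[f]=\int_0^\infty\left[\frac{(Af)^2}{m+E+\alpha w}+(m-E-\alpha w)f^2\right]dr.
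\end{equation}
Since $(Af)^2/(m+\alpha w)+(m+\alpha w)f^2\ge\pm2fAf$ and $w=e^{-r}/\sinh r$, we get
\begin{equation}
q_0[f]\ge2\int_0^\infty\frac{\nu-\alpha e^{-r}}{\sinh r}\,f^2dr>0 .
\end{equation}
Therefore $E_0\ge0$, the theorem applies, and we can parametrize the energy by $E=\sqrt{m^2-p^2}$. Multiplying $q_E$ by $m+E$, we obtain
\begin{equation}
Q_p[f]=\int_0^\infty\left[\frac{(Af)^2}{1+\beta w}+(p^2-2\zeta w)f^2\right]dr,\qquad \zeta=b-\frac{\beta p^2}{2}.
\label{Q}
\end{equation}
Here $\beta=\alpha/(m+E)$, and so $\zeta=\alpha(m+E)/2$ and $2\beta\zeta=\alpha^2$. The same formula with $\beta=0$ gives the quadratic form of the Pauli equation.

Let $p_0>p_1>\ldots$ be the decay rates of the levels with a given $k$. The form $q_E$ is continuous and strictly decreasing in $E$, so in both theories the min-max principle says:
\begin{equation}
\begin{array}{c}\text{level $n$ exists and $p_n>p$ if and only if}\\ \text{$Q_p$ is negative definite on some space of dimension $n+1$.}\end{array}
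\label{crit}
\end{equation}
There are finitely many levels for each $k$. Indeed, in the variable $e^{-r}$ the Euler equation of $Q_0$ has regular singular points with real exponents at both ends of the interval. Its solutions have finitely many zeros, and Sturm's theorem then bounds the dimension in (\ref{crit}). In particular $\sup_nE_n\ge m$, so (\ref{minmax}) accounts for all bound states. By Hardy's inequality $Q_p$ is continuous on the Sobolev space $H_0^1(0,\infty)$, and trial functions may be taken from that space.

\section{Elementary atoms with spin in Lobachevsky space}
For $k=-\nu$ the equation $Af=0$ has the solution $\tanh^\nu(r/2)$, which is regular at the origin and tends to one at infinity. A free particle is thus on the verge of binding for every $j$. This suggests the variable $x=-\ln\tanh(r/2)$, for which
\begin{equation}
z\equiv e^{-r}=\tanh\frac x2,\quad s\equiv\sinh r=\frac{1}{\sinh x}=\frac{1-z^2}{2z},\quad w=\frac zs,\quad |dr|=s\,dx.
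\end{equation}
A prime will denote $d/dx$, so that $z'=sz$. With $f=e^{kx}u$, the form (\ref{Q}) becomes
\begin{equation}
Q_p=\int_0^\infty e^{2kx}\left[\omega u'^2+(p^2s-2\zeta z)u^2\right]dx,\qquad \omega=\frac{2z}{1-z^2+2\beta z^2},
\label{Qx}
\end{equation}
and
\begin{equation}
\frac{2z}{\max(1,2\beta)}\le\omega\le\sinh x.
\label{omega}
\end{equation}
For $k=-\nu$ and large $\nu$, the weight in (\ref{Qx}) selects small $x$. There $\omega$, $2z$ and $1/s$ are all close to $x$, and the Euler equation turns into (\ref{comp}). We now make this comparison rigorous.

We begin with existence. Let $k=-\nu$, denote by $\langle\cdot\rangle$ the average with the probability density $2\nu e^{-2\nu x}$, and put $\mu_i=\langle z^i\rangle$. Take $u=z^p$, that is,
\begin{equation}
f=\varphi_p=e^{-pr}\tanh^\nu\frac r2 .
\label{phi}
\end{equation}
Using $\omega\le1/s$ and integrating $2p^2sz^{2p}=p\,(z^{2p})'$ by parts, we find
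\begin{equation}
Q_p[\varphi_p]\le\left\langle z^{2p}\left(p-\frac{\zeta z}{\nu}\right)\right\rangle<\langle z^{2p}\rangle\left(p-\frac{\zeta\mu_1}{\nu}\right).
\label{trial}
\end{equation}
The last step is Chebyshev's inequality for the increasing functions $z^{2p}$ and $z$. The ratio $\zeta/p$ equals $b/p$ in the Pauli theory and $\frac\alpha2\sqrt{(m+E)/(m-E)}$ in the Dirac theory, so in both we can choose $p$ with $\zeta/p=\nu/\mu_1>1$. By (\ref{crit}) a level exists, and
\begin{equation}
N_j<\frac bp=\frac\zeta p+\frac{\beta p}{2}\le\frac{\nu}{\mu_1}+\frac{\alpha^2\mu_1}{4\nu}.
\label{Nup}
\end{equation}
Integration by parts gives $4\nu\mu_i=i(\mu_{i-1}-\mu_{i+1})$. Hence $\mu_1<1/(4\nu)$ and, since the moments decrease, $\mu_i>i\mu_{i-1}/(4\nu+i)$. The relations with $i=1,2$ now yield
\begin{equation}
\frac{\nu}{\mu_1}=4\nu^2+\frac12-\frac{\mu_3}{2\mu_1},\qquad \frac{\mu_3}{2\mu_1}>\frac{3}{(4\nu+2)(4\nu+3)}\ge\frac{1}{14\nu^2}.
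\label{mu}
\end{equation}
The last term of (\ref{Nup}) is less than $1/(16\nu^2)$. This proves the right inequality in (\ref{main1}), and with it the existence of infinitely many bound states. For $j=\frac12$ we learn that no curvature can reduce the ionization energy below $\frac{4}{81}Ry$.

Next we bound the levels from the other side. In the Dirac theory assume $b\ge\alpha^2$, so that $\zeta\max(1,2\beta)=\max(\zeta,\alpha^2)\le b$. We use the left inequality in (\ref{omega}), substitute $v=\sqrt{2z}\,e^{kx}u$, and note that $s/2z\ge s^2$. In both theories this gives
\begin{align}
\max(1,2\beta)\,Q_p&\ge\int_0^\infty\left[\left(v'-kv-\frac s2v\right)^2+(p^2s^2-b)v^2\right]dx\nonumber\\
&=\int_0^\infty\left[\left(v'-\frac s2v\right)^2+(\nu^2-b+ks+p^2s^2)v^2\right]dx.
\label{lower}
\end{align}
For $k=\nu$ and $\nu^2\ge b$ the last integral is non-negative, and there are no bound states. For $k=-\nu$ we prove in \ref{appA} that it can be negative definite on a space of dimension $n+1$ only if
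\begin{equation}
b>\zeta_n(p),
\label{ineq}
\end{equation}
where $\zeta_n(p)$ is the eigenvalue (\ref{NUsol}). Letting $p$ increase to $p_n$, we conclude that for $\nu^2>b$ every level obeys
\begin{equation}
p_n\le p_n^*=\frac{\nu}{2\sqrt{\nu^2-b}}-n-\frac12 .
\label{pstar}
\end{equation}
For $n=0$ this gives
\begin{equation}
N_j\ge2\sqrt{\nu^2-b}\left(\nu+\sqrt{\nu^2-b}\right)>4\nu^2-4b.
\end{equation}
The inequality $N_j>4\nu^2-4b$ is trivial for $\nu^2\le b$, so (\ref{main1}) is proved.

Moreover, $p_1^*\le0$ when $\nu^2\ge9b/8$. Therefore, \emph{for $(j+\frac12)^2\ge9R/(8a_B)$ there is exactly one level with $j=l+\frac12$, and none with $j=l-\frac12$}. If $b<\alpha^2$ in the Dirac theory, (\ref{lower}) holds with $\alpha^2$ in place of $b$, and the same count follows for all $\nu\ge2$.

\section{Large angular momenta}
To prove (\ref{main2}) we use a local estimate in the manner of Barta \cite{Barta}. Let $k=-\nu$, and let $y(z)$ be smooth on $[0,1]$. Completing the square in (\ref{Q}) and integrating by parts, we get
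\begin{equation}
Q_p[f]=\int_0^\infty\left\{\frac{[Af+(1+\beta w)yf]^2}{1+\beta w}+2w\,[\mathcal B(z)-b]f^2\right\}dr,
\label{square}
\end{equation}
where
\begin{equation}
4\mathcal B(z)=\frac1z\left[4\nu y-(1-z^2)\left(\frac{dy}{dz}+\frac{y^2-p^2}{z}\right)\right]-2\beta(y^2-p^2).
\label{B}
\end{equation}
We keep $b$ and $\alpha$ fixed, so that $\beta\le\alpha/m$ is bounded, and take
\begin{equation}
p=\frac{b}{4\nu^2-3b+\frac12+\delta},\qquad|\delta|\le1,
\end{equation}
\begin{equation}
y=p+y_1z-pz^2+y_3z^3,\quad y_1=\frac{4\nu p}{1+2p},\quad y_3=\frac{2p-(1-2\beta)y_1^2}{4\nu}.
\end{equation}
Then $y_1$, $p$ and $y_3$ are $O(\nu^{-1})$, $O(\nu^{-2})$ and $O(\nu^{-3})$ respectively. Uniformly in $z$ and $\delta$, we have $y^2-p^2=y_1^2z^2+O(\nu^{-3})$ and
\begin{equation}
\frac{dy}{dz}+\frac{y^2-p^2}{z}=4\nu p+(y_1^2-2p)z+z\,O(\nu^{-3}).
\end{equation}
On substitution in (\ref{B}), the explicit terms in $z^{-1}$, $z$ and $z^2$ cancel. What remains is
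\begin{align}
\mathcal B(z)&=\frac{y_1(4\nu-y_1)}{4}+\frac p2+O(\nu^{-3})\nonumber\\
&=p\left(4\nu^2-12\nu^2p+\frac12\right)+O(\nu^{-3})=b-p\,\delta+O(\nu^{-3}).
\end{align}
Choose $\delta=\mp C/\nu$ with a sufficiently large constant $C$. For the upper sign $\mathcal B>b$, so $Q_p\ge0$ and $p_0\le p$. For the lower sign $\mathcal B<b$. In this case we take for $f$ the solution of $Af=-(1+\beta w)yf$. It behaves as $r^{\nu-\beta y(1)}$ at the origin and as $e^{-pr}$ at infinity, so it belongs to $H_0^1$ for large $\nu$. It makes (\ref{square}) negative, and so $p_0>p$. The two bounds together prove (\ref{main2}). Since $R$ in (\ref{main2}) can be arbitrarily small, the constant $\frac12$ in (\ref{main1}) cannot be lowered.

The binding energies are therefore
\begin{equation}
\varepsilon_j=\frac{Ry}{(2j+1)^4}\left[1+\frac{6R/a_B-1}{(2j+1)^2}+O(j^{-3})\right].
\label{binding}
\end{equation}
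The leading term contains neither the curvature nor the speed of light. All but finitely many levels belong to this series, and each has multiplicity $2j+1$. Hence the number of states bound by more than $\varepsilon$ is
\begin{equation}
\mathcal N(\varepsilon)=\frac14\sqrt{\frac{Ry}{\varepsilon}}+O(\varepsilon^{-1/4}),\qquad\varepsilon\to0 .
\end{equation}

When $R\gg a_B$, there is also a wide range of $j$ in which $b$ is comparable with $\nu^2$. There (\ref{pstar}) is sharp for all $n$. Fix $\theta<1$, let $k=-\nu$ and $b\le\theta\nu^2$, and in the Dirac theory let $b\ge\alpha^2$. We prove in \ref{appB} that, with a constant $C$ depending only on $\theta$, level $n$ exists whenever $p_n^*>C/\nu^2$, and
\begin{equation}
p_n^*-\frac{C}{\nu^2}<p_n\le p_n^*.
\label{sharp}
\end{equation}
Thus, for fixed $n\ge1$ and large $j$, level $n$ is absent below and present above $R/a_B=\nu^2[1-(2n+1)^{-2}]+O(1)$. The spinless atom has no bound state with $l=\nu-1$ anywhere in this range.

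\section{Wave functions, normalization and flat limit}
In the Pauli theory the function (\ref{phi}) with $p=b/N_j$ approximates the normalized wave function $f_j$ with a controlled error. Euler's integral gives
\begin{equation}
J_\nu(a)\equiv\int_0^\infty e^{-ar}\tanh^{2\nu}\frac r2\,dr=\mathrm{B}(a,2\nu+1)\,{}_2F_1(2\nu,a;a+2\nu+1;-1),
\end{equation}
and $\|\varphi_p\|^2=J_\nu(2p)=\langle z^{2p}\rangle/(2p)$. If $\nu^2\ge9b/8$, the rest of the spectrum of (\ref{pauli}) is non-negative. Then $Q_p[\varphi_p]\ge p^2(\|\varphi_p\|^2-\langle f_j,\varphi_p\rangle^2)$, which is Eckart's inequality \cite{Eckart}. Combining it with (\ref{trial}), (\ref{mu}) and (\ref{main1}), we get
\begin{equation}
1-\frac{\langle f_j,\varphi_p\rangle^2}{J_\nu(2p)}<2\left(1-\frac{N_j\mu_1}{\nu}\right)<\frac{8R/a_B+1}{(2j+1)^2}.
\end{equation}

For a special radius the level can be found exactly, even in the Dirac theory. Let $k=-\nu$ and $\gamma>\frac12$, and put $D=\sqrt{4\gamma^2-1}$, $\rho=(2\gamma-1)/D$ and $\eta=\alpha/(\nu+\gamma)=(\nu-\gamma)/\alpha$. We try
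\begin{equation}
\begin{pmatrix}f\\ g\end{pmatrix}=e^{-\nu r/D}\tanh^\gamma\frac r2
\begin{pmatrix}\cosh\frac r2+\rho\sinh\frac r2\\[1mm] -\eta\left(\cosh\frac r2-\rho\sinh\frac r2\right)\end{pmatrix}.
\label{exact}
\end{equation}
After multiplication by $\sinh r$ and removal of the common factor, each equation in (\ref{dirac}) is a homogeneous cubic in $\cosh\frac r2$ and $\sinh\frac r2$. The pure cubes cancel by the definition of $\eta$. With $P_\pm=D\,[m\pm(E-\alpha)]$, the mixed terms require
\begin{equation}
(2\gamma\pm1)(1\pm2\alpha\eta)=2(\nu\pm\eta P_+),\qquad (2\gamma\pm1)(2\alpha\mp\eta)=2(P_-\pm\nu\eta).
\end{equation}
All four conditions hold for $P_+=2\alpha\gamma+1/(2\eta)$ and $P_-=2\alpha\gamma-\eta/2$. Since $p=\nu/D-\frac12>0$, the spinor (\ref{exact}) is a bound state, with
\begin{equation}
\frac{R}{a_B}=\frac{\gamma(1+4\alpha^2)}{2D},\qquad E=\alpha+\frac{\nu}{2\alpha D},\qquad N_j=\gamma(2\nu+D).
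\label{exactpar}
\end{equation}
It is the lowest level with this $k$, because $y=-(m+E)g/f$ gives $\mathcal B=b$ in (\ref{square}), and so $Q_p\ge0$. Expanding $f^2+g^2$ in powers of $e^{-r}$ expresses its norm through $J_\gamma(2p)$, $J_\gamma(2p+1)$ and $J_\gamma(2p+2)$. For large $\nu$, (\ref{exactpar}) gives $b\to\alpha^2+\frac14$ and $N_j-4\nu^2\to-3\alpha^2-\frac14$, which is an independent check of (\ref{main2}).

The limit $\alpha\to0$ yields an exact solution of the Pauli equation. For example, at $R=a_B/(2\sqrt3)$, where the spinless atom is unbound, the lowest $s$ level has binding energy $(7-4\sqrt3)Ry$. These solutions are Heun polynomials of degree one. They do not contradict \cite{Alizzi2026}, where only positive exponents were admitted at the singular point $z=-1$. In $\mathbb{H}^3$ that point lies outside the physical interval, and our exponent there is $-\nu$.

Finally, we compare the Pauli levels with (\ref{old}). We have
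\begin{equation}
A^\dagger A=-\frac{d^2}{dr^2}+\frac{l(l+1)}{\sinh^2r}+\frac{k}{1+\cosh r}.
\label{so}
\end{equation}
Without the last term, (\ref{pauli}) is the spinless problem. Its levels are $p=b/\bar n-\bar n$ with $\bar n=n+l+1<\sqrt b$ \cite{Infeld,Alizzi2025}, and this is (\ref{old}) measured from the threshold. The last term has the sign of $k$ and modulus less than $\nu/2$. Setting $p_n=0$ for a missing level, we obtain from the min-max principle
\begin{equation}
0<\frac1k\left[\left(\frac{b}{\bar n}-\bar n\right)^2-p_n^2\right]\le\frac12,\qquad \bar n^2<b.
\label{shift}
\end{equation}
So every level with $j=l+\frac12$ lies strictly below the value (\ref{old}), and every level with $j=l-\frac12$ strictly above it. On the unit sphere the last term of (\ref{so}) becomes $-k/(1+\cos r)$, and the levels move away from (\ref{old}) in the opposite directions.

In the flat limit $b\to\infty$, (\ref{shift}) gives $N=b/p_n\to\bar n$, which is the Bohr spectrum. In particular $N_j\to j+\frac12$: the series (\ref{binding}) is what becomes of the circular Bohr orbits when they outgrow the curvature radius.

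\section{Concluding remark}
The finite number of hydrogen levels in Lobachevsky space is a property of the spinless model and does not survive the inclusion of spin $1/2$. We have not found a closed formula for a general level, and we have not located the excited Dirac levels with $(j+\frac12)^2\le R/a_B$. Nevertheless, the Nikiforov-Uvarov method remains useful here: applied to a comparison equation, it gives rigorous bounds that become exact at large angular momentum.

\appendix
\section{Proof of the comparison inequality}\label{appA}
To prove (\ref{ineq}) we combine factorization with an inequality between partner potentials, an idea familiar from the theory of level ordering \cite{BGM}. For $a>0$ put
\begin{equation}
W_a=as-\frac{\nu}{2a},\qquad U_a=a^2s^2+as'-\nu s=W_a^2+W_a'-\frac{\nu^2}{4a^2}.
\end{equation}
Since $s'=-s^2\cosh x\le-s^2$, we have
\begin{equation}
U_a-2W_a'-U_{a+1}=-(2a+1)(s'+s^2)\ge0.
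\label{partner}
\end{equation}
Suppose that the equation
\begin{equation}
v''=(U_a+\nu^2-b)v
\label{Ea}
\end{equation}
has a nontrivial solution with at least $i+1$ zeros, where $i\ge2$. By Rolle's theorem applied to $v\exp(-\int W_a\,dx)$, the function $v'-W_av$ has at least $i$ zeros. It is not identically zero, since $v$ has zeros. Differentiation shows that it satisfies (\ref{Ea}) with $U_a-2W_a'$ in place of $U_a$. By (\ref{partner}) and Sturm's comparison theorem, equation (\ref{Ea}) with $a+1$ in place of $a$ has a solution with at least $i$ zeros, namely the one that vanishes at the first of these $i$ points.

Now let $k=-\nu$ and $a=p+\frac12$. After integration by parts, the last integral in (\ref{lower}) equals
\begin{equation}
\int_0^\infty\left\{v'^2+\left[U_a-p\,(s'+s^2)+\nu^2-b\right]v^2\right\}dx.
\end{equation}
Suppose that it is negative definite on a subspace of $C_c^\infty$ of dimension $n+1$. This remains true when the non-negative term $-p\,(s'+s^2)$ is dropped. The corresponding Dirichlet problem on some compact interval then has $n+1$ negative eigenvalues. So the solution of (\ref{Ea}) that vanishes at the left end has at least $n+2$ zeros, that end included.

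After $n$ of the steps described above we reach a solution $v$ of (\ref{Ea}), with $a+n$ in place of $a$, that has two zeros $x_1<x_2$. Multiplying its equation by $v$ and integrating, we get
\begin{equation}
\int_{x_1}^{x_2}(v'-W_{a+n}v)^2dx=\left[b-\nu^2+\frac{\nu^2}{4(a+n)^2}\right]\int_{x_1}^{x_2}v^2dx.
\end{equation}
The left side is positive, and the bracket equals $b-\zeta_n(p)$. This proves (\ref{ineq}).

\section{Proof of the estimate for excited levels}\label{appB}
Put $K=(1-\theta)^{-1/2}$, so that $2n+2p_n^*+1\le K$, and suppose that $p=p_n^*-C/\nu^2>0$. We take $C\ge2K^3$. Since $p_n^*<K/2$, this forces $\nu>2K$. In the Dirac theory $p<p_0^*<bK^2/(4\nu^2)<m$, so $p$ is an admissible value.

Let $u$ be a linear combination of the functions $u_0,\ldots,u_n$ from (\ref{NUsol}). All their $\lambda_i$ exceed $2$, so $f=e^{-\nu x}u$ belongs to $H_0^1$. In (\ref{Qx}) we use
\[
\omega\le x+\frac{x^3e^x}{6},\qquad s\le\frac1x,\qquad 2z\ge x-\frac{x^3}{12},\qquad 0<\zeta\le\nu^2.
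\]
Together with (\ref{span}), these inequalities give
\begin{equation}
Q_p\le[\zeta_n(p)-\zeta]\,I[u]+\int_0^\infty x^3e^{-2\nu x}\left(\frac{e^xu'^2}{6}+\frac{\nu^2u^2}{12}\right)dx.
\label{rem}
\end{equation}
In the variable $X=\nu x$ the functions $u_i$ do not depend on $\nu$, apart from constant factors. We have $\nu^2I[u]=\int_0^\infty Xe^{-2X}u^2dX$, while $\nu^2$ times the last integral in (\ref{rem}) is at most
\begin{equation}
\int_0^\infty X^3e^{-2X+X/K}\left[\left(\frac{du}{dX}\right)^2+u^2\right]dX.
\end{equation}
This converges, because $e^{-X}u_i$ decays at least as fast as $e^{-X/K}$ times a power of $X$. In the basis $u_0,\ldots,u_n$, the matrices of these two quadratic forms are continuous in $p$ on the closed interval $0\le p\le(K-1)/2-n$, and the first is positive definite there. Only finitely many $n$ occur. Hence the last integral in (\ref{rem}) is at most $C_1I[u]$, where $C_1$ depends only on $K$.

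On the other hand, $\zeta_n(p_n^*)=b$, and $d\zeta_n/dp\ge4\nu^2/K^3$ between $p$ and $p_n^*$. Also $\beta\le1$, since $\beta\le\alpha^2/b$ in the Dirac theory. Therefore
\begin{equation}
\zeta-\zeta_n(p)=\zeta_n(p_n^*)-\zeta_n(p)-\frac{\beta p^2}{2}\ge\frac{4C}{K^3}-\frac{K^2}{8}.
\end{equation}
For $C$ large enough this exceeds $C_1$. Then $Q_p$ is negative definite on a space of dimension $n+1$, and (\ref{sharp}) follows from (\ref{crit}) and (\ref{pstar}).

\end{document}
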